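\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}

\begin{document}

\title[Linearization and $2\times2$ Lax pairs of Toda lattices]
{Hyperelliptic linearization and $2\times2$ Lax pairs of periodic Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $a_4^{(2)}$ Toda lattice is known to have a morphism to a Mumford system, a $2\times2$ Lax pair and a linearization by hyperelliptic integrals. We study which periodic Toda lattices share these properties. First, we construct all three explicitly for every lattice $a_{2n}^{(2)}$. Second, we prove that the periodic Toda lattice of a simple Lie algebra has any one of them if and only if the algebra is classical or of type $G_2$. The main step shows that the very general invariant tori of types $F_4$, $E_6$, $E_7$ and $E_8$ contain no hyperelliptic curve, of any genus.
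\end{abstract}

\maketitle

\section{Introduction}

The general complex level sets of an algebraically completely integrable (a.c.i.) system are open parts of abelian varieties, on which the flow is linear. To integrate such a system explicitly, one looks for a curve whose Jacobian contains the abelian variety up to isogeny. The most favourable case is that of a hyperelliptic curve. The system then maps to a Mumford system, it has a Lax pair of size two, and its equations take Jacobi's form.

Lietap Ndi, Dehainsala and Dongho proved in \cite{LDD1} that the $a_4^{(2)}$ Toda lattice is a.c.i., and they obtained these three properties for it in \cite{LDD2}. Their method goes through the Kummer surface, so it is confined to two degrees of freedom. In higher rank, Sklyanin's reflection equation provides $2\times2$ Lax matrices for the classical series \cite{Skl,Kuz,GM}, and Fernandes and Vanhaecke \cite{FV} mapped the lattices of type $A$ to the even Mumford system.

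For $F_4$, $E_6$, $E_7$ and $E_8$, the flow linearizes on the Prym variety of a Weyl group cover \cite{Kan,Don,MS}, and Jin and Yun \cite{JY} have recently completed the level sets into abelian varieties. The usual Lax matrices of these lattices have sizes $26$, $27$, $56$ and $248$. A system has many Lax representations, however. Inspecting the known spectral curves does not tell whether another one, perhaps of much larger genus, is hyperelliptic. To our knowledge this has remained undecided.

Which periodic Toda lattices, then, can be integrated in the same way as $a_4^{(2)}$? We show that all the lattices $a_{2n}^{(2)}$ can (Theorem \ref{thm:series}), and we answer the question for the lattice of every simple Lie algebra (Theorem \ref{thm:class}). The principal result is Theorem \ref{thm:main}: \emph{a very general Toda torus of type $F_4$, $E_6$, $E_7$ or $E_8$ receives no nonconstant map from a hyperelliptic curve.} No bound is imposed on the genus or on the degree of the map. For $E_6$, $E_7$, $E_8$ these tori are also those of pure Seiberg--Witten theory \cite{MW}.

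The closest earlier statement is the theorem of Pirola \cite{Pir} that a very general abelian variety of dimension at least three contains no hyperelliptic curve. It does not apply to Toda tori, which have only as many moduli as their dimension and which do contain such curves in the classical types. Our proof borrows the adjoint forms of Collino and Pirola \cite{CP}, and the geometry of the orbit space of a Weyl group due to Saito and Dubrovin \cite{Dub}. The relation of this geometry to Toda periods appears in the work of Ito and Yang \cite{IY}. The new step is a limit, in which the canonical coordinates collide, that turns an arbitrary hyperelliptic curve in the torus into a rational quotient of the Weyl group cover.

Section 2 contains the definitions. Section 3 recalls the invariant tori and derives the differential equations of their holomorphic forms. Section 4 treats the series $a_{2n}^{(2)}$. Section 5, the main part of the paper, treats the exceptional algebras and proves the classification.

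\section{Preliminaries}

\begin{defn}
A \emph{hyperelliptic curve} is a smooth connected projective curve $C$ of genus $g\ge1$ with an involution $\iota$ such that $C/\iota\cong\PP^1$.
\end{defn}

Every holomorphic form on such a curve is odd under $\iota$.

\begin{defn}\cite{Mum,Van}
The phase space of the \emph{odd Mumford system} of genus $g$ consists of the polynomial matrices
\begin{equation}\label{mumford}
X(\lambda)=\begin{pmatrix}v(\lambda)&u(\lambda)\\ w(\lambda)&-v(\lambda)\end{pmatrix},
\end{equation}
where $u$ and $w$ are monic of degrees $g$ and $g+1$, and $\deg v<g$. Its fiber $M_f$ is defined by $uw+v^2=f$.
\end{defn}

Suppose that $f$ is squarefree, and let $C$ be the curve $y^2=f(\lambda)$. By \cite{Mum,Van}, the divisor $\sum(\lambda_i,v(\lambda_i))$, where the $\lambda_i$ are the roots of $u$, identifies $M_f$ with the complement of a theta divisor in $\Jac(C)$. Up to sign and translation, its class is the eigenvector bundle of $X$. Every translation invariant vector field is given on $M_f$ by a Lax equation.

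In the next two definitions a dot denotes a vector field on an irreducible variety $\FF$.

\begin{defn}
A \emph{$2\times2$ Lax pair} is a pair of $2\times2$ matrices $X,Y$ of rational functions on $\FF\times\PP^1$ such that $\dot X=[X,Y]$. It is \emph{effective} if the characteristic polynomial of $X$ is constant on $\FF$ and irreducible over $\CC(\lambda)$, and the eigenvector bundle on the normalized spectral curve $C$ defines a nonconstant rational map $\FF\dashrightarrow\operatorname{Pic}(C)$.
\end{defn}

Some condition of this kind is necessary, because conjugating a constant matrix by an arbitrary one gives a Lax pair for any vector field.

\begin{defn}
A \emph{Jacobi form} of the vector field is a system
\begin{equation}\label{jacobi}
\sum_{i=1}^g\frac{\lambda_i^{\,l}\,\dot\lambda_i}{\sqrt{f(\lambda_i)}}=\alpha_l,\qquad 0\le l<g,
\end{equation}
satisfied by algebraic functions $\lambda_i$ on $\FF$. Here $f$ is squarefree of degree $2g+1$ or $2g+2$, and the constants $\alpha_l$ are not all zero.
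\end{defn}

We shall use Manin's description \cite{Man} of the Gauss--Manin connection $\nabla$. Let $C$ be a smooth projective curve over an algebraically closed field $K\supset\CC$, and let $\partial$ be a $\CC$-derivation of $K$. A \emph{lift} of $\partial$ is an extension $\delta$ to a derivation of $K(C)$. It acts on forms by $\delta(f\,dx)=\delta f\,dx+f\,d(\delta x)$. The following facts hold.
\begin{itemize}
\item Every lift induces $\nabla_\partial$ on $H^1_{dR}(C/K)$, the space of forms of the second kind modulo exact forms.
\item Two lifts differ by a rational vector field $\xi$, which acts by $\omega\mapsto d\langle\omega,\xi\rangle$.
\item If $x$ is a local parameter at a point $p$, the lift with $\delta x=0$ acts coefficientwise on Laurent series in $x$. It therefore preserves regularity at $p$.
\end{itemize}

\section{The invariant tori of the periodic Toda lattice}

\subsection{Algebraic complete integrability}
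Let $\mathfrak g$ be a simple Lie algebra of rank $r$, with Cartan subalgebra $\hh$, Weyl group $W$, Coxeter number $h$ and exponents $m_1\le\dots\le m_r$. We identify $\hh$ with its dual by the Killing form $(\cdot,\cdot)$ and write $\Lambda$ for the weight lattice. Fix basic invariants $I=(I_1,\dots,I_r)$ with rational coefficients, with $\deg I_r=h$. They give coordinates $t=(t_1,\dots,t_r)$ on $\hh/W$. Put $e=(0,\dots,0,1)=\partial/\partial t_r$.

The periodic Toda lattice of $\mathfrak g$ is the lattice of the untwisted affine algebra $\mathfrak g^{(1)}$. Its Hamiltonian is $\frac12(p,p)+\sum_{i=0}^r x_i$, with $x_i=\exp\alpha_i(q)$, where $\alpha_1,\dots,\alpha_r$ are the simple roots and $\alpha_0$ is the lowest root. We use $(p,x)$ as complex phase variables. The lattice has a Lax operator $\mathcal L(\zeta)\in\mathfrak g[\zeta,\zeta^{-1}]$ \cite{AvM}. After a rescaling which normalizes the nonzero Casimir,
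\[
I(\mathcal L(\zeta))=b-(\zeta+\zeta^{-1})e,
\]
where $b\in\CC^r$ is the vector of constants of motion. We write $\FF_b$ for any irreducible component of the level set. We call $b$ \emph{generic} if its coordinates are algebraically independent over $\QQ$. This excludes countably many hypersurfaces.

Let $Z_t$ and $\Sigma_t$ be the smooth projective models of the curves
\[
\{(\mu,a)\in\CC\times\hh: I(a)=t-\mu e\},\qquad
\{(\zeta,a)\in\CC^*\times\hh: I(a)=t-(\zeta+\zeta^{-1})e\}.
\]
The \emph{Toda torus} $P_t$ is the identity component of $\operatorname{Hom}_W(\Lambda,\Jac\Sigma_t)$. Thus $H^1(P_t)=(H^1(\Sigma_t)\otimes\hh)^W$. In the following known result, the completion of the level sets is in \cite{JY}, and the linearization on $P_b$ by eigenvector bundles is in \cite{AvM,Kan,Don,MS}.

\begin{thm}\label{thm:aci}
For generic $b$, the variety $\FF_b$ is birational to an abelian variety isogenous to $P_b$, and the Toda vector field is translation invariant on it.
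\end{thm}

We use this theorem only at the end, to pass from statements on $P_b$ to statements on the lattice.

\subsection{Canonical coordinates}
We recall some facts from \cite[Lecture 4]{Dub}. The matrix $G=((dI_k,dI_l))$ is polynomial in $t$, of degree one in $t_r$. Its determinant is a reduced equation of the discriminant, and $G$ kills the conormal at smooth points of the discriminant. The determinant of $\eta=\partial G/\partial t_r$ is a nonzero constant.

Hence $\det G(t-\mu e)=\det(G-\mu\eta)$ has, for general $t$, distinct roots $\mu=u_1,\dots,u_r$, and $(G-u_i\eta)du_i=0$. Moreover $u_i(t-\mu e)=u_i(t)-\mu$, so $du_i\ne0$. The $u_i$ are therefore local coordinates, orthogonal for $\eta$ and for $G$. Put $\partial_i=\partial/\partial u_i$, so that $e=\sum\partial_i$, and define $H_i$ by $\eta(du_i,du_i)=H_i^{-2}$. The flat metric of $\hh$ is $\sum H_i^2du_i^2/u_i$. Let $a(t)$ be a local inverse of $I$, and set
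\[
\phi_i=\frac{\partial_ia}{H_i},\qquad \gamma_{ij}=\frac{\partial_iH_j}{H_i},\qquad
V_{ij}=(u_j-u_i)\gamma_{ij},\qquad V_{ii}=0 .
\]
The vector $\phi_i$ is homogeneous of degree $-\frac12$ in $u$. The functions $H_i$ and $\gamma_{ij}$ are killed by $e$, and $\gamma_{ij}$ is homogeneous of degree $-1$. The components of $a$ are flat coordinates, so the Christoffel symbols of a diagonal metric give
\begin{equation}\label{lame}
\partial_j\phi_i=\gamma_{ij}\phi_j\qquad(i\ne j).
\end{equation}

With $U=\operatorname{diag}(u_1,\dots,u_r)$, consider the Fuchsian systems
\begin{equation}\tag{$S_\nu$}
(\mu-U)\frac{d\Psi}{d\mu}=(\nu-V)\Psi .
\end{equation}
For $\varpi\in\hh$, put $\Psi_i=(\phi_i(t-\mu e),\varpi)$. By \eqref{lame} and homogeneity,
\[
(V\Psi)_i=\sum_j(u_j-u_i)\partial_j\Psi_i=-\tfrac12\Psi_i-(\mu-u_i)\frac{d\Psi_i}{d\mu}.
\]
These vectors are thus all the solutions of $(S_{-1/2})$. The monodromy of this system is that of the cover $Z_t\to\PP^1$, acting on $\hh$. It is known \cite{Bes} that standard loops around $u_1,\dots,u_r$ give reflections $s_1,\dots,s_r$ which generate $W$, and whose product is a Coxeter element. In particular, $(S_{-1/2})$ is irreducible.

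\subsection{The holomorphic forms of the torus}
Let $K$ be an algebraic closure of $\CC(t)$. For generic $b$ there is a field isomorphism
\[
\tau:K\longrightarrow\CC,\qquad \tau(t)=b,
\]
because the two fields are algebraically closed and have the same transcendence degree over $\QQ(t)$ and $\QQ(b)$. All the objects above are defined over the algebraic closure of $\QQ(t)$. So $\tau$ carries the abelian variety $P=P_t$ over $K$ to $P_b$, and it carries $(S_\nu)$ to the same system at $t=b$.

\begin{prop}\label{prop:forms}
The abelian variety $P$ has dimension $r$. Its space of holomorphic forms has a basis $\omega_1,\dots,\omega_r$ such that
\begin{equation}\label{gm}
\nabla_j\omega_i=\gamma_{ij}\omega_j\quad(i\ne j),
\end{equation}
while the class $\nabla_j\omega_j$ is not holomorphic.
\end{prop}

\begin{proof}
The cover $\Sigma_t\to\PP^1$ has $2r$ branch points with reflection monodromy and two with Coxeter monodromy. A Coxeter element fixes no nonzero vector, so the Euler characteristic formula gives $\dim H^1(P)=2r+2r-2r=2r$. Put $\mu=\zeta+\zeta^{-1}$ and
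\[
\omega_i=\phi_i(t-\mu e)\,\frac{d\zeta}{\zeta}.
\]
These are linearly independent $W$-equivariant forms with values in $\hh$. Over $\mu=\infty$, the vector $a$ is asymptotic to $\mu^{1/h}$ times a regular vector. By homogeneity its derivatives in $t$ tend to zero, so the $\omega_i$ and their derivatives at fixed $\zeta$ are regular there. Over $\mu=u_j$, the function $s=\sqrt{u_j-\mu}$ is a local parameter, and $a=a^++sa^-$. Here $a^\pm$ are holomorphic in $(u,\mu)$, and $a^-$ is a nonzero multiple of a root. Thus the $\omega_i$ are holomorphic. Lifting $\partial_j$ at fixed $\zeta$, we obtain \eqref{gm} from \eqref{lame}.

The form $\partial_j\omega_j$ has poles only over $\mu=u_j$. At such a point
\[
\omega_j=(\beta+O(s))\,ds,\qquad \partial_j\omega_j=\bigl(-\tfrac12\beta s^{-2}+O(1)\bigr)ds,
\]
with $\beta$ a nonzero multiple of a root. The cup product of the two classes is the sum of the residues of $(\int\omega_j,\partial_j\omega_j)$, each of which is $-\frac12(\beta,\beta)\neq0$. These residues are equal, since $W$ and $\zeta\mapsto\zeta^{-1}$ permute the poles transitively. The cup product is therefore nonzero, whereas it vanishes on two holomorphic classes.
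\end{proof}

\begin{prop}\label{prop:simple}
The abelian variety $P$ is simple. Hence $P_b$ is simple for generic $b$.
\end{prop}

\begin{proof}
A nontrivial decomposition up to isogeny would give a horizontal splitting $H^1_{dR}=H'\oplus H''$, compatible with the Hodge filtration. The $K$-linear map $H^{1,0}\to H^1_{dR}/H^{1,0}$ induced by $\nabla_j$ respects the splitting. It has rank one, with kernel spanned by the $\omega_i$, $i\ne j$. This kernel must then contain all the holomorphic forms of one summand. As this holds for every $j$, each $\omega_i$ lies in $H'$ or in $H''$. By \eqref{gm}, $\gamma_{ij}=0$ when $\omega_i$ and $\omega_j$ lie in different summands. This contradicts the irreducibility of $(S_{-1/2})$.
\end{proof}

\section{Linearization and Lax pairs of the $a_{2n}^{(2)}$ Toda lattice}

This section is independent of Section 3. The $a_{2n}^{(2)}$ Toda lattice is the system
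\begin{equation}\label{toda}
\dot a_k=a_k(p_k-p_{k+1})\quad(0\le k\le n),\qquad \dot p_k=a_k-a_{k-1}\quad(1\le k\le n),
\end{equation}
where $p_0=-p_1$ and $p_{n+1}=0$. Its Casimir is $c=a_0a_1^2\cdots a_n^2$. The variables used in \cite{LDD2} for $n=2$ are $x_k=a_k$ for $k<n$, $x_n=a_n/2$ and $y_k=p_k-p_{k+1}$.

We add one particle at a time, as in Sklyanin's construction \cite{Skl}. Starting from $(A_0,S_0,T_0,C_0)=(1,0,0,a_0)$, define polynomials in $\lambda$ by
\begin{equation}\label{rec}
\begin{aligned}
A_k&=(\lambda-p_k^2)A_{k-1}+2\lambda S_{k-1}+2p_kT_{k-1}+C_{k-1},& C_k&=a_k^2A_{k-1},\\
T_k&=a_k(p_kA_{k-1}-T_{k-1}),& S_k&=a_k(A_{k-1}+S_{k-1}).
\end{aligned}
\end{equation}
Each step multiplies $AC+T^2-\lambda S^2$ by $a_k^2$, so
\begin{equation}\label{quad}
A_nC_n+T_n^2-\lambda S_n^2=c.
\end{equation}

\begin{prop}\label{prop:flow}
Along \eqref{toda} we have, for $0\le k\le n$,
\begin{align*}
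\dot A_k&=-2T_k,&\dot T_k&=C_k-a_kA_k+\lambda S_k-p_{k+1}T_k,\\
\dot S_k&=T_k-p_{k+1}S_k,&\dot C_k&=2a_kT_k-2p_{k+1}C_k.
\end{align*}
\end{prop}

\begin{proof}
The case $k=0$ is the equation $\dot a_0=-2p_1a_0$. Assume the formulas at level $k-1$, whose index we omit, and put $y=p_k-p_{k+1}$. Differentiating \eqref{rec} gives
\begin{align*}
\dot A_k&=-2a_k(p_kA-T),&\dot T_k&=yT_k+a_k(a_kA-p_kT-C-\lambda S),\\
\dot S_k&=yS_k-a_k(T+p_kS),&\dot C_k&=2yC_k-2a_k^2T.
\end{align*}
By \eqref{rec}, these are the stated formulas at level $k$.
\end{proof}

The monic polynomial $Q=A_n+2S_n$ is therefore conserved, and its coefficients are the constants of motion. We obtain the following result.

\begin{thm}\label{thm:series}
Put $u=A_n$, $v=2T_n$ and $w=\lambda A_n+4\lambda S_n+4C_n$.
\begin{itemize}
\item[(i)] These polynomials define a morphism to the odd Mumford system of genus $n$. On every level set of $(Q,c)$ with $c\ne0$, singular or not, it is an open embedding into $M_f$, where $f=\lambda Q^2+4c$.
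\item[(ii)] The matrix \eqref{mumford} satisfies
\[
\dot X=[X,Y],\qquad Y=-\frac12\begin{pmatrix}0&1\\ \lambda+4a_n&0\end{pmatrix}.
\]
\item[(iii)] If $f$ is squarefree, the roots of $u$ satisfy \eqref{jacobi} with $g=n$ and $\alpha=(0,\dots,0,1)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\mathcal N_k$ be the variety of quadruples $(A,S,T,C)$ in which $A$ is monic of degree $k$, the degrees of $S$ and $T$ are less than $k$, and $AC+T^2-\lambda S^2$ is a nonzero constant. Thus $\mathcal N_0=\CC^*$, with coordinate $a_0$. For $k\ge1$, let $a$ be the coefficient of $\lambda^{k-1}$ in $S$. Then $C=a^2\lambda^{k-1}+\cdots$.

The recursion \eqref{rec} is an isomorphism from $\mathcal N_{k-1}\times\CC^*\times\CC$ onto the open set $a\ne0$ of $\mathcal N_k$. Indeed, $a_k=a$, the coefficient of $\lambda^{k-1}$ in $T$ is $a_kp_k$, and one then solves successively for $A_{k-1},S_{k-1},T_{k-1},C_{k-1}$. So the part $c\neq0$ of the phase space is open in $\mathcal N_n$.

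For fixed $Q$, the formulas for $u,v,w$ are inverted by
\[
A_n=u,\quad S_n=\tfrac12(Q-u),\quad T_n=\tfrac12v,\quad C_n=\tfrac14(w-\lambda u)-\lambda S_n .
\]
They transform \eqref{quad} into $uw+v^2=\lambda Q^2+4c$, and the degree conditions correspond.

(ii) Since $p_{n+1}=0$, Proposition \ref{prop:flow} gives
\[
\dot u=-v,\qquad 2\dot v=w-(\lambda+4a_n)u,\qquad \dot w=(\lambda+4a_n)v .
\]

(iii) At a root of $u$ we have $v(\lambda_i)^2=f(\lambda_i)$ and $\dot\lambda_i=v(\lambda_i)/u'(\lambda_i)$. The sum $\sum_i\lambda_i^l/u'(\lambda_i)$ is $0$ for $l<n-1$ and $1$ for $l=n-1$.
\end{proof}

For $n=2$, replacing $\lambda$ by $-\lambda/4$ gives the polynomials of \cite{LDD2}, up to constant factors.

\section{Linearization and Lax pairs of the exceptional Toda lattices}

We return to the notation of Section 3. Up to and including Theorem \ref{thm:main}, the algebra $\mathfrak g$ has type $F_4$, $E_6$, $E_7$ or $E_8$. We first prove two facts on the monodromy of $(S_\nu)$. We then show that a hyperelliptic curve in $P$ would produce a solution of some $(S_\nu)$ which contradicts them.

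\subsection{Monodromy}
In this subsection $t=b$ is a generic complex point.

\begin{lem}\label{lem:half}
Let $\nu$ be rational, with $-1<\nu<0$. If $(S_\nu)$ has a nonzero algebraic solution $\Psi\in(\mu-u_1)^\nu\,\CC[[\mu-u_1]]^r$, then $\nu=-\frac12$.
\end{lem}

\begin{proof}
The residue of $(S_\nu)$ at $u_j$ has rank one and trace $\nu$. So the monodromy $M_j$ is a complex reflection with eigenvalue $q=\exp(2\pi\mathrm i\nu)$, and the solutions it fixes are holomorphic at $u_j$. Let $\mathcal U$ be the span of the branches of $\Psi$.

We claim that every $M_j$ acts nontrivially on $\mathcal U$. Write
\[
\Psi=\sum_{l\ge0}c_l\,\frac{(\mu-u_1)^{\nu+l}}{\Gamma(\nu+l+1)}.
\]
The system becomes $(U-u_1)c_{l+1}=(l+V)c_l$, with $c_{-1}=0$, and this does not involve $\nu$. Hence the Euler transform
\[
\widetilde\Psi(\mu)=\frac d{d\mu}\int_{u_1}^\mu(\mu-\sigma)^{-\nu-1/2}\,\Psi(\sigma)\,d\sigma
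\]
is a nonzero solution of $(S_{-1/2})$. If $M_j$ were trivial on $\mathcal U$, then $\Psi$ would continue holomorphically along all paths in $\CC\setminus\{u_i:i\ne j\}$. By deformation of the contour, so would $\widetilde\Psi$. Its branches span the solutions of $(S_{-1/2})$, so $s_j$ would be trivial. This proves the claim.

It follows that $\mathcal U$ contains the image of every $M_j-1$. All the eigenvalues other than $1$ of $M=M_1\cdots M_r$ therefore occur on $\mathcal U$, with their full multiplicities. The eigenvalues of $M$ are those of $\exp 2\pi\mathrm i(\nu-V)$. By comparison with the Coxeter element at $\nu=-\frac12$, they are $-q\exp(2\pi\mathrm i\,m_k/h)$.

For a matrix of finite order with eigenvalues $\exp(2\pi\mathrm i\theta_k)$, $0\le\theta_k<1$, put $\age=\sum\theta_k$. The monodromy group $\mathcal G$ on $\mathcal U$ is finite. The Chevalley--Weil formula \cite{CW} expresses
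\[
\sum_j\age M_j+\age M^{-1}-\dim\mathcal U+\dim\mathcal U^{\mathcal G}
\]
as the dimension of a space of equivariant holomorphic forms, so this number is nonnegative. Since $\age M+\age M^{-1}\le\dim\mathcal U-\dim\mathcal U^{\mathcal G}$, we get $\age M\le\sum_j\age M_j$. The same inequality holds in every Galois conjugate of the representation $\mathcal U$.

Let $n_0$ be the order of $q$, and choose a conjugate in which $q$ becomes $\exp(2\pi\mathrm i/n_0)$. The eigenvalues of a Coxeter element are only permuted, as $W$ is defined over $\QQ$. With braces for fractional parts, we obtain
\[
\sum_{k=1}^r\Bigl\{\frac1{n_0}-\frac12+\frac{m_k}h\Bigr\}\le\frac r{n_0}.
\]
The numbers in braces are less than $1$, and their sum is $r/n_0$. So none of them is negative. Since $m_1=1$ and $h\ge12$, this gives $1/n_0\ge5/12$, and $n_0=2$.
\end{proof}

\begin{lem}\label{lem:genus}
Let $\varpi\in\hh$ be nonzero, and let $W'\subset W$ be the stabilizer of the pair $\{\varpi,-\varpi\}$. Then the curve $Z_b/W'$ is not rational.
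\end{lem}

\begin{proof}
Let $d=[W:W']$. Let $N=rh/2$ and $N'$ be the numbers of reflections in $W$ and in $W'$. The proportion of points of $W/W'$ fixed by a reflection equals the proportion of its conjugacy class that lies in $W'$. In type $E$ there is one class of reflections. In type $F_4$ there are two classes, of $12$ elements each. Each of them contains two of the generators $s_j$, because the two classes map to the two factors of a quotient $\mathfrak S_3\times\mathfrak S_3$ of $W$.

In all cases the finite branch points thus contribute $d(N-N')/h$ to the ramification. If $n_\infty$ is the number of cycles of the Coxeter element on $W/W'$, the genus $g$ satisfies
\begin{equation}\label{rh}
2g-2=d\Bigl(\frac{N-N'}h-1\Bigr)-n_\infty .
\end{equation}
We have the following bounds.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
 &h&N&N'\le&(N-N')/h-1\ge&n_\infty/d\le\\ \hline
F_4&12&24&10&1/6&1/6\\
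E_6&12&36&20&1/3&1/3\\
E_7&18&63&36&1/2&1/2\\
E_8&30&120&64&13/15&1/15\\ \hline
\end{array}
\]
For $N'$, note that the roots orthogonal to $\varpi$ form a proper parabolic subsystem. It has at most $9$, $20$, $36$, $63$ positive roots respectively. There is one further reflection in $W'$ exactly when $\varpi$ is proportional to a root. The orthogonal subsystem is then $B_3$ or $C_3$, $A_5$, $D_6$, $E_7$, so that $N'=10,16,31,64$.

For $n_\infty$, note that a cycle of length $l$ consists of eigenvectors, with eigenvalue $\pm1$, of the $l$-th power of the Coxeter element. The eigenvalues of the Coxeter element have order $12$ for $F_4$, order $12$ or $3$ for $E_6$, and order $30$ for $E_8$. Hence $l\ge6$, $3$, $15$ respectively. For $E_7$ they have order $18$, apart from one eigenvalue $-1$. Its eigenline is real, so it contains at most one pair of the orbit. As $d\ge7$, we get $n_\infty\le1+(d-1)/9\le d/2$.

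By \eqref{rh}, $g\ge1$ in each case.
\end{proof}

\subsection{A first integral on a hyperelliptic curve}
In this subsection and the next, we assume that there is a nonconstant morphism $C\to P$ over $K$, with $C$ hyperelliptic. By Proposition \ref{prop:simple}, $P$ is an isogeny factor of $\Jac(C)$. The pullbacks of the $\omega_i$, which we denote by the same letters, are therefore linearly independent. They satisfy \eqref{gm}, and the class $\nabla_1\omega_1$ is not holomorphic on $C$.

\begin{prop}\label{prop:lifts}
The $\partial_j$ have lifts $\delta_j$ to $K(C)$ which commute with $\iota$ and with each other, and which satisfy $\delta_j\omega_i=\gamma_{ij}\omega_j$, for $i\ne j$, as an equality of forms.
\end{prop}

\begin{proof}
Fix $j$, and let $\delta$ be the lift which kills a coordinate of $C/\iota$. By \eqref{gm}, for $i\ne j$ we have $\delta\omega_i-\gamma_{ij}\omega_j=dg_i$, and we may take $g_i$ odd.

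Consider the adjoint forms $g_i\omega_l-g_l\omega_i$, for $i,l\ne j$ (compare \cite{CP}). At any point, write $\delta$ as the sum of a lift preserving regularity there and a vector field $\xi$. Then $g_i-\langle\omega_i,\xi\rangle$ is regular at that point, and $\langle\omega_i,\xi\rangle\omega_l=\langle\omega_l,\xi\rangle\omega_i$. So the adjoint forms are holomorphic. They are even, hence zero. Thus $\xi_j=g_i/\omega_i$ is an even vector field which does not depend on $i\neq j$, and $\delta_j=\delta-\xi_j$ satisfies the required equations.

The commutator $\xi=[\delta_j,\delta_l]$ is an even vector field. For $i\ne j,l$, the equations just proved show that $d\langle\omega_i,\xi\rangle=[\delta_j,\delta_l]\omega_i$ is holomorphic. The odd function $\langle\omega_i,\xi\rangle$ is therefore constant, so it is zero, and $\xi=0$.
\end{proof}

\begin{prop}\label{prop:integral}
At some point of $C$ there is a formal function $\mu$, killed by all the $\delta_j$, such that $\mu-u_1$ vanishes to an order $n\ge2$. The vector $\psi$ with components $\psi_i=\omega_i/d\mu$ has an expansion
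\[
\psi=\sum_{\kappa\in\frac1n\ZZ,\ \kappa\ge\nu}\psi^{[\kappa]}(\mu-u_1)^\kappa,
\qquad -1<\nu<0,\qquad \psi^{[\nu]}=(c,0,\dots,0)\ne0 .
\]
All its coefficients lie in one finite extension of $\CC(u_1,\dots,u_r)$.
\end{prop}

\begin{proof}
Choose a pole of the form $\delta_1\omega_1$, and a local parameter $x$ there. Write $\delta_jx=R_j$ and $\omega_i=f_i\,dx$. Letting $\partial_j$ act on the coefficients of Laurent series, we have
\[
\delta_j\omega_i=\bigl(\partial_jf_i+(R_jf_i)'\bigr)dx .
\]
So $R_1f_1$ has a pole, while $R_jf_i$ is regular for $i\ne j$. Let $m\ge1$ be the order of the pole of $R_1$. For $i\ne1$ we obtain
\begin{equation}\label{orders}
0\le\ord_xf_1<m\le\ord_xf_i,\qquad \ord_xR_i>-m .
\end{equation}
The relation $[\delta_i,\delta_1]x=0$ reads $R_iR_1'-R_1R_i'=\partial_1R_i-\partial_iR_1$. The right side has order at least $-m$. If $R_i\ne0$, the left side has order exactly $\ord_xR_i-m-1$. Hence $R_i$ vanishes at $x=0$.

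For $\mu\in K[[x]]$, the equation $\delta_1\mu=0$ is $\mu'=-R_1^{-1}\partial_1\mu$. It has exactly one solution with a given constant term. Take this term to be $u_1$. Then $\mu-u_1$ has order $n=m+1$. For $i\ne1$, the series $\delta_i\mu$ solves the same equation and has constant term zero, so it vanishes.

Since $d\mu$ has order $m$, the shape of the expansion follows from \eqref{orders}. All the data are defined over a finite extension of $\CC(u_1,\dots,u_r)$, and such a field is stable under the $\partial_j$. To pass from $x$ to $(\mu-u_1)^{1/n}$ one needs only one further $n$-th root.
\end{proof}

We now have $\delta_j\psi_i=\gamma_{ij}\psi_j$ for $i\ne j$. Put $D=\sum_j(u_j-u_1)\partial_j$. Comparing the powers of $\mu-u_1$ gives
\begin{align}
(\kappa+1)\psi_i^{[\kappa+1]}&=\partial_1\psi_i^{[\kappa]}-\gamma_{i1}\psi_1^{[\kappa]}\qquad(i\ne1),\label{r1}\\
D\psi_1^{[\kappa]}&=\sum_{i\ne1}V_{1i}\,\psi_i^{[\kappa]}.\label{r2}
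\end{align}

\subsection{Collision of the canonical coordinates}
We let all the $u_i$ tend to $u_1$. Put
\[
\eps=u_2-u_1,\qquad z_i=\frac{u_i-u_1}\eps,\qquad z=\frac{\mu-u_1}\eps .
\]
Let $k\subset K$ be the algebraic closure of $\CC(u_1,z_3,\dots,z_r)$. Embed $K$, over $k(\eps)$, in the field of Puiseux series in $\eps$ over $k$, and write $\ord$ for the order in $\eps$. In the coordinates $(u_1,\eps,z_3,\dots,z_r)$ we have $e=\partial/\partial u_1$ and $D=\eps\,\partial/\partial\eps$. Each $\partial_j$ lowers the order by at most one. By homogeneity and invariance under $e$, we have $\eps\gamma_{ij}\in k$ and $V_{ij}\in k$.

Let $\mathcal B$ be the ring of Laurent series $\sum c_\kappa(\mu-u_1)^\kappa$ in $(\mu-u_1)^{1/n}$ such that the $c_\kappa$ lie in some finite extension of $\CC(u_1,\dots,u_r)$ and $\ord c_\kappa+\kappa$ is bounded below. It is stable under the $\delta_j$ and under $d/d\mu$. Substituting $\mu-u_1=\eps z$ and collecting the powers of $\eps$, we embed $\mathcal B$, and hence its fraction field, in the field
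\[
\mathcal E=\bigcup_{l\ge1}k((z^{1/n}))((\eps^{1/l})).
\]
The derivation $d/d\mu$ becomes $\eps^{-1}\partial_z$, and
\begin{equation}\label{ops}
\delta_e:=\sum_j\delta_j=e-\eps^{-1}\partial_z,\qquad
\delta_D:=\sum_j(u_j-u_1)\delta_j=\eps\partial_\eps-z\partial_z .
\end{equation}
Here $e$ acts on the coefficient field $k$.

\begin{prop}\label{prop:limit}
The components of $\psi$ lie in $\mathcal B$. Let $\Phi(z)$ be the coefficient of $\eps^\nu$ in $\psi\in\mathcal E^r$, and let $\Psi(z)$ be the sum of the terms of $\Phi$ with exponent in $\nu+\ZZ$. Then $\Psi$ is a nonzero element of $z^\nu k[[z]]^r$, and
\begin{equation}\label{limit}
(z-z_i)\Psi_i'=\nu\Psi_i-(V\Psi)_i\qquad(1\le i\le r).
\end{equation}
\end{prop}

\begin{proof}
Put $o(\kappa)=\min(0,\min_i\ord\psi_i^{[\kappa]})$, and let $\kappa>-1$. By \eqref{r1}, $\ord\psi_i^{[\kappa+1]}\ge o(\kappa)-1$ for $i\ne1$. The operator $D$ preserves the order of every element of nonzero order. So \eqref{r2} shows that $\psi_1^{[\kappa+1]}$ either has order zero or satisfies the same bound. Thus
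\[
o(\kappa+1)\ge o(\kappa)-1 .
\]
Only finitely many exponents lie in $(-1,0]$, so $\psi_i\in\mathcal B$.

By \eqref{r2} we have $Dc=0$, so $c\in k^*$ and $o(\nu+l)\ge-l$. The series $\chi=\sum_{l\ge0}\psi^{[\nu+l]}(\mu-u_1)^{\nu+l}$ therefore has leading term $\eps^\nu\Psi$ in $\mathcal E^r$, with $\Psi_1=cz^\nu+\cdots$.

The $\delta_j$ preserve exponents modulo $\ZZ$, so $\delta_j\chi_i=\gamma_{ij}\chi_j$ for $i\neq j$. Consequently
\[
(V\chi)_i=(\delta_D-\eps z_i\delta_e)\chi_i=\bigl(\eps\partial_\eps-(z-z_i)\partial_z-\eps z_ie\bigr)\chi_i .
\]
The coefficient of $\eps^\nu$ in this identity is \eqref{limit}.
\end{proof}

The next proposition shows that the limit $\Phi$ is still defined on a cover of degree at most two of a rational curve.

\begin{prop}\label{prop:rational}
There are $y_0,\rho\in k((z^{1/n}))$ such that
\[
z\in k(y_0),\qquad \rho^2\in k(y_0),\qquad \Phi\in\rho\,k(y_0)^r .
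\]
\end{prop}

\begin{proof}
Let $F$ be the intersection, inside $K((x))$, of $K(C/\iota)$ with the fraction field of $\mathcal B$. This field contains $K$ and is stable under the $\delta_j$. It contains the functions $\psi_i/\psi_1=\omega_i/\omega_1$, which are nonconstant for $i\ne1$. By L\"uroth's theorem, $F=K(y)$.

In $\mathcal E$ we have $\partial_zy\ne0$, so some coefficient of $y$ with respect to $\eps$ is not in $k$. Subtract the finitely many terms which precede the first such coefficient, and divide by a power of $\eps$. This does not change $K(y)$, so we may assume
\[
y=y_0+\sum_{\alpha>0}y_\alpha\eps^\alpha,\qquad y_0\notin k .
\]
Put $k_1=k(y_0)$. A rational function $R\in K(Y)$ has an expansion $\sum R_\alpha(Y)\eps^\alpha$ with $R_\alpha\in k(Y)$. Since $y_0$ is transcendental over $k$, the element $R(y)$ has the same order in $\eps$ as $R$, and it is computed by Taylor expansion at $y_0$.

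As $F$ is stable, $\eps\delta_ey=A(y)$ and $\delta_Dy=B(y)$ for some $A,B\in K(Y)$. By \eqref{ops}, both have order zero, and
\[
A_0(y_0)=-\partial_zy_0\ne0,\qquad B_0(y_0)=-z\,\partial_zy_0 .
\]
Hence $z=B_0(y_0)/A_0(y_0)\in k_1$. So $k_1$ is a finite extension of $k(z)$, and it is stable under $\partial_z$ and $e$. Differentiating $B_0(y_0)=zA_0(y_0)$ in $z$ gives
\begin{equation}\label{minus}
B_0'(y_0)-zA_0'(y_0)=-1 .
\end{equation}

Eliminating $\partial_zy$ by means of \eqref{ops}, we find
\[
\eps\partial_\eps y-\eps z\,e(y)=B(y)-zA(y).
\]
Take the coefficient of $\eps^\alpha$, for $\alpha>0$. By \eqref{minus}, it expresses $(\alpha+1)y_\alpha$ as $z\,e(y_{\alpha-1})$ plus a polynomial over $k_1$ in the $y_\beta$ with $0<\beta<\alpha$. (Terms of negative index are zero.) By induction, every $y_\alpha$ lies in $k_1$.

Therefore $dy/d\mu$ and all the elements of $F$ have their coefficients in $k_1$. The function $\omega_1/dy=\psi_1/(dy/d\mu)$ is odd, so its square belongs to $F$. Thus $\psi_1^2$ has its coefficients in $k_1$. Let $\rho$ be the leading coefficient of $\psi_1$. Then $\rho^2\in k_1$, and the binomial series shows that the coefficients of $\psi_1$ lie in $\rho k_1$. The same holds for each $\psi_i$, since $\psi_i/\psi_1\in F$.
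\end{proof}

\subsection{The classification}
We can now prove the main results.

\begin{thm}\label{thm:main}
Let $\mathfrak g$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, and let $b$ be generic. Then every morphism from a hyperelliptic curve to $P_b$ is constant. Equivalently, $P_b$ is not an isogeny factor of any hyperelliptic Jacobian.
\end{thm}

\begin{proof}
Suppose that there is a nonconstant morphism. Through $\tau^{-1}$ it gives one over $K$, to which Propositions \ref{prop:limit} and \ref{prop:rational} apply. Apply $\tau$ to the coefficients of $y_0$, $\rho$, $\Phi$ and $\Psi$. Then $y_0$, $\rho$ and $\Phi$ become complex algebraic functions of $z$. The vector $\Psi$ is a linear combination of the branches of $\Phi$ at $z=0$, so it is algebraic too. Under the affine change $\mu=u_1+\eps z$, equation \eqref{limit} is the system $(S_\nu)$ at $b$. By Lemma \ref{lem:half}, $\nu=-\frac12$.

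Let $\Pi$ be the Galois group of a finite Galois extension of $\CC(z)$ containing $y_0$ and $\rho$, and let $\Pi_1$ be the subgroup fixing $y_0$. Each element of $\Pi_1$ sends $\Phi$ to $\pm\Phi$. Let $\mathcal U'$ and $\mathcal U\subset\mathcal U'$ be the complex spans of the conjugates of $\Phi$ and of $\Psi$. By irreducibility, $\mathcal U$ is the whole solution space of $(S_{-1/2})$. So $\mathcal U\cong\hh$, and $\Pi$ acts on it through the Galois group $W$ of $Z_b$.

Choose a $\Pi$-equivariant projection $\mathcal U'\to\mathcal U$, and let $\varpi$ be the image of $\Phi$. It is nonzero, because $\Phi$ generates $\mathcal U'$. The group $\Pi_1$ stabilizes $\{\varpi,-\varpi\}$. In the notation of Lemma \ref{lem:genus}, the function field of $Z_b/W'$ is therefore contained in $\CC(y_0)$. This curve is then rational, which contradicts the lemma.
\end{proof}

\begin{thm}\label{thm:class}
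Let $\mathfrak g$ be any simple Lie algebra, and let $b$ be generic. The following are equivalent.
\begin{itemize}
\item[(a)] There is a nonconstant rational map from $\FF_b$ to a fiber $M_f$, with $f$ squarefree, of the Mumford system of some genus.
\item[(b)] The Toda vector field on $\FF_b$ has an effective $2\times2$ Lax pair.
\item[(c)] The Toda vector field on $\FF_b$ has a Jacobi form \eqref{jacobi}.
\item[(d)] $P_b$ is an isogeny factor of a hyperelliptic Jacobian.
\item[(e)] $\mathfrak g$ has type $A_r$, $B_r$, $C_r$, $D_r$ or $G_2$.
\end{itemize}
\end{thm}

\begin{proof}
Each of (a), (b), (c) gives a nonconstant rational map from $\FF_b$ to a hyperelliptic Jacobian. This is immediate for (a) and (b). In case (c), the Abel map of the points $(\lambda_i,\sqrt{f(\lambda_i)})$ is defined on a finite cover of an open subset of $\FF_b$. Its sum over the sheets sends the vector field to a positive multiple of $(\alpha_l)$, so it is nonconstant. A rational map of abelian varieties is a translate of a homomorphism. Theorem \ref{thm:aci} and Proposition \ref{prop:simple} thus give (d).

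Conversely, assume (d), and write the curve as $y^2=f(\lambda)$ with $f$ monic of odd degree. The abelian variety of Theorem \ref{thm:aci} maps to the Jacobian with finite kernel, and the Toda vector field goes to a nonzero invariant vector field. After a general translation, the image meets the open part of $M_f$ where $u$ is squarefree and prime to $f$. The pullbacks of the matrix \eqref{mumford} and of the roots of $u$ then give (a), (b) and (c).

Theorem \ref{thm:main} shows that (d) implies (e). The converse is classical \cite{AvM}, and we recall the reason. In the types listed in (e), there is a nonzero weight $\varpi$ whose orbit has $r+1$, $2r$, $2r$, $2r$ or $6$ elements respectively. This number is less than $2h$. The coefficients of $\prod_{\varpi'\in W\varpi}(x-(a,\varpi'))$ are therefore of degree at most one in $I_r$, hence in $\mu$. So $\mu$ is a rational function $R$ of the nonconstant function $x=(a,\varpi)$ on $Z_b$. The quotient of $\Sigma_b$ by the stabilizer of $\varpi$ is then the double cover $\zeta+\zeta^{-1}=R(x)$ of the $x$-line. Evaluation at $\varpi$ maps $P_b$, with finite kernel, into the image of the Jacobian of this curve in $\Jac\Sigma_b$.
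\end{proof}

\begin{rem}
Generalized Jacobians of singular or reducible spectral curves do not change the conclusion. Since $P_b$ is simple, the Toda orbits are Zariski dense in the completed level set. The characteristic polynomial of any Lax matrix is thus constant on $\FF_b$. Moreover, no nonconstant rational function $\varphi$ has $\dot\varphi$ or $\dot\varphi/\varphi$ constant, because its polar divisor would be invariant under the flow. So the affine part of a generalized Jacobian cannot carry a nonconstant linear image of the flow.
\end{rem}

\begin{rem}
Theorem \ref{thm:class} covers all the untwisted affine algebras, and Theorem \ref{thm:series} covers the twisted series $a_{2n}^{(2)}$. The other twisted classical series also have hyperelliptic spectral curves \cite{MW}. The lattice $d_4^{(3)}$ has two degrees of freedom, and every abelian surface receives a nonconstant map from a hyperelliptic curve. We do not settle the remaining type, $e_6^{(2)}$. Its spectral cover is not obtained by translation along $e$, on which our limit depends.
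\end{rem}

\end{document}
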